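\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{parskip}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Strong clique minors in digraphs of large out-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A strong $K_r$ minor of a digraph consists of $r$ disjoint strongly connected sets with an arc from each to every other. What minimum out-degree forces one in a tournament? Axenovich, Gir\~ao, Snyder and Weber showed that the answer has order $r\sqrt{\log r}$. We determine it asymptotically: it is $(\frac12+o(1))r\sqrt{\log_2 r}$. The same bound suffices in every oriented graph of bounded independence number. We also find the sharp constant when cycles of length two are allowed.
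\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Kostochka \cite{Kos} and Thomason \cite{T84} says that the average degree needed to force a $K_r$ minor in a graph has order $r\sqrt{\log r}$. Thomason \cite{T01} later showed that it is $(\beta+o(1))r\sqrt{\ln r}$, where $\beta=0.638\dotsc$, with random graphs being extremal. Is there an equally precise result for directed graphs?

Axenovich, Gir\~ao, Snyder and Weber \cite{AGSW} studied the directed problem for strong minors\footnote{Digraphs are finite, with no loops or parallel arcs, but both $xy$ and $yx$ may be arcs. An \emph{oriented graph} is a digraph in which this never happens. A set of vertices is \emph{strong} if it is non-empty and induces a strongly connected digraph. A \emph{strong $K_r$ minor} is a family of $r$ disjoint strong sets with an arc from each set to every other.}. They showed that no bound on the minimum out-degree forces a strong $K_r$ minor in every digraph. For tournaments, however, they proved that minimum out-degree $Cr\sqrt{\log r}$ is enough, and that this is tight up to the value of $C$. (They also considered dichromatic number, for which see further M\'esz\'aros and Steiner \cite{MS}.) To our knowledge the correct constant has remained open. In this note we determine it, and show that the resulting bound holds well beyond tournaments.

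\begin{theorem}\label{T:lb}
For every $\eps>0$ and all sufficiently large $r$, there is a tournament with minimum out-degree at least $(\frac12-\eps)r\sqrt{\log_2 r}$ and no strong $K_r$ minor.
\end{theorem}

The example is a random tournament, and the calculation is the standard one of Bollob\'as, Catlin and Erd\H{o}s \cite{BCE}. Our main result is the matching upper bound. Tournaments are the oriented graphs of independence number\footnote{The \emph{independence number} $\alpha(D)$ is the largest size of a set of vertices spanning no arc. A digraph with $\alpha(D)=1$ is \emph{semicomplete}.} one.

\begin{theorem}\label{T:ub}
For every integer $a\geq1$ and every $\eps>0$ there is an $r_0$ such that, for $r\geq r_0$, every oriented graph with independence number at most $a$ and minimum out-degree at least $(\frac12+\eps)r\sqrt{\log_2 r}$ has a strong $K_r$ minor.
\end{theorem}

In natural logarithms the threshold is $(0.600\dotsc+o(1))r\sqrt{\ln r}$, whatever the value of $a$. For $a\geq2$ we are not aware of any earlier bound.

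If cycles of length two are allowed then the constant goes up, and becomes Thomason's constant $\beta$. Our method also applies to any digraph whose minimum out-degree $\delta^+(D)$ is linear in its order.

\begin{theorem}\label{T:genub}
For every integer $a\geq1$ and every $\eps>0$ there is an $r_0$ such that the following holds for $r\geq r_0$. Let $D$ be a digraph with $\alpha(D)\leq a$ or $|V(D)|\leq a\delta^+(D)$. If $\delta^+(D)\geq(\beta+\eps)r\sqrt{\ln r}$, then $D$ has a strong $K_r$ minor. If $D$ is oriented, then $\delta^+(D)\geq(\frac12+\eps)r\sqrt{\log_2 r}$ suffices.
\end{theorem}

\begin{theorem}\label{T:genlb}
For every $\eps>0$ and all sufficiently large $r$, there is a semicomplete digraph with minimum out-degree at least $(\beta-\eps)r\sqrt{\ln r}$ and no strong $K_r$ minor.
\end{theorem}

For dense, well-connected digraphs we adapt the method of Thomason \cite{T01}. The main difficulty is to reach this situation, since even a tournament of minimum out-degree $d$ need not have a subtournament on $O(d)$ vertices with comparable minimum out-degree. To see this, take a long transitive tournament. For each of its last $d$ vertices reverse $d$ of the arcs entering it, choosing the $d^2$ other ends to be distinct and far from the end of the order. The minimum out-degree is now at least $d$. But a subtournament of minimum out-degree $k$ contains at least $\binom{k+1}2$ reversed arcs, and so has at least this many vertices. We get round this by finding a set of $O(d)$ vertices to which every other vertex sends many arcs, and then contracting a matching that leaves this set.

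By the construction in \cite{AGSW}, some hypothesis besides the out-degree is necessary. We have not tried to find how quickly $a$ may grow with $r$ in Theorems~\ref{T:ub} and~\ref{T:genub}.

\section{Cut-dense digraphs}

In this section we find strong minors in dense digraphs that have no sparse cut. All of our upper bounds will be reduced to this case. We write $e(S,T)$ for the number of arcs from $S$ to $T$.

\begin{definition}
A digraph $F$ is \emph{$\gamma$-cut-dense} if $e(S,T)\geq\gamma|S||T|$ for every partition $(S,T)$ of $V(F)$. A family of disjoint vertex sets is \emph{compatible} in $F$ if $F$ has an arc from each of them to every other.
\end{definition}

So a strong minor is a compatible family of strong sets. In a $\gamma$-cut-dense digraph on $n$ vertices, all in-degrees and out-degrees are at least $\gamma(n-1)$.

The constants in our theorems come from the function
\[
g(p)=\frac{p}{\sqrt{-\ln(1-p)}}\qquad(0<p<1).
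\]
The derivative $g'(p)$ has the sign of $-2(1-p)\ln(1-p)-p$. This expression is strictly concave, vanishes at $0$, is positive at $\frac12$ and is negative near $1$. Hence $g$ increases up to a unique maximum, at a point $\lambda=0.715\dotsc$, and Thomason's constant is $\beta=g(\lambda)$. Note that $g(\frac12)\sqrt{\ln r}=\frac12\sqrt{\log_2r}$. For a digraph $D$, put
\[
c(D)=\begin{cases} g(\frac12) & \text{if $D$ is oriented,}\\ \beta & \text{otherwise.}\end{cases}
\]

We begin with a standard decomposition along sparse cuts. The only point needing care is the choice of a part that keeps its out-degrees.

\begin{lemma}\label{L:piece}
Let $0<\eps<1$ and $C,d\geq1$. Let $F$ be a digraph on at most $Cd$ vertices with $\delta^+(F)\geq d$. Then there are sets $\emptyset\neq X_0\subseteq X\subseteq V(F)$ such that $F[X]$ is $(\eps/C)^2$-cut-dense, $|X\setminus X_0|\leq\eps d$, and each vertex of $X_0$ has at most $2\eps d$ out-neighbours outside $X$.
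\end{lemma}

\begin{proof}
Put $\gamma=(\eps/C)^2$. We refine an ordered partition of $V(F)$, starting from a single part. Whenever some part has a partition $(S,T)$ with $e(S,T)<\gamma|S||T|$, replace it by $T$ followed by $S$. When this stops, every part induces a $\gamma$-cut-dense digraph.

Call an arc \emph{backward} if its tail lies in a later part than its head. Such an arc went from $S$ to $T$ at the step that separated its ends. Each pair of vertices is separated at most once, so there are at most $\gamma(Cd)^2=\eps^2d^2$ backward arcs. Call a vertex \emph{bad} if it is the tail of more than $\eps d$ backward arcs, and \emph{good} otherwise. At most $\eps d$ vertices are bad, and $F$ has more than $d$ vertices, so some vertex is good.

Let $X$ be the last part containing a good vertex, and let $X_0$ be the set of good vertices in $X$. A vertex of $X_0$ has at most $\eps d$ out-neighbours in earlier parts. Its out-neighbours in later parts are all bad, so there are at most $\eps d$ of these too.
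\end{proof}

Next we find a large compatible family, without asking for its sets to be strong. The proof is a directed version of Thomason's argument in \cite{T01}, which samples one vertex from each of several blocks of similar degree.

\begin{lemma}\label{L:compat}
For every $0<\eps<\frac12$ there is an $n_0$ such that the following holds. Let $n\geq n_0$, let $\eps\leq p\leq1-\eps$ and put $q=1-p$. Every digraph with $n$ vertices and at least $pn^2$ arcs has a compatible family of at least $(1-\eps)n/\sqrt{\log_{1/q}n}$ sets, each non-empty and of size at most $2\sqrt{\log_{1/q}n}$.
\end{lemma}

\begin{proof}
All asymptotic notation refers to $n\to\infty$ and is uniform in $p$. Put
\[
\ell=\left\lceil(1+\eps/3)\sqrt{\log_{1/q}n}\right\rceil,\qquad m=\lfloor n/\ell\rfloor,
\]
so that $\ell=\Theta(\sqrt{\ln n})$. Delete fewer than $\ell$ vertices to leave exactly $m\ell$. For each remaining vertex $y$, let $q_y>0$ be the proportion of remaining vertices that are not in-neighbours of $y$. The mean of the $q_y$ is at most $q+o(1)$.

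List the vertices in increasing order of $q_y$, and cut the list into blocks $B_1,\dotsc,B_\ell$ of size $m$. Let $t_j$ be the largest value of $q_y$ on $B_j$. For $j<\ell$ this is at most the mean value on $B_{j+1}$, and $t_\ell\leq1$. So the mean of the $t_j$ is at most $q+o(1)$, and the AM--GM inequality gives
\begin{equation}\label{E:prod}
t_1\dotsm t_\ell\leq(q+o(1))^\ell.
\end{equation}

Order each block uniformly at random, independently of the others, and let $Y_i$ consist of the $i$th vertex of every block. For a fixed vertex $y$, the probability that $Y_1$ sends no arc to $y$ is a product of $\ell$ proportions, one for each block. These proportions have mean $q_y$, so their product is at most $q_y^\ell$. Thus, if $s_j$ is the proportion of $B_j$ receiving no arc from $Y_1$, we have $\mathbb{E}s_j\leq t_j^\ell$. By Markov's inequality, with probability at least $1-\eps/3$,
\begin{equation}\label{E:markov}
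\frac1\ell\sum_{j=1}^\ell\frac{s_j}{t_j^\ell}\leq\frac3\eps.
\end{equation}

Condition on a choice of $Y_1$ satisfying \eqref{E:markov}. For $i\neq1$, the vertices of $Y_i$ are independent and uniform in the sets $B_j\setminus Y_1$. By \eqref{E:prod}, \eqref{E:markov} and AM--GM, the probability that there is no arc from $Y_1$ to $Y_i$ is at most
\[
\prod_{j=1}^\ell\frac{s_jm}{m-1}\leq\Big(\frac6\eps\Big)^\ell(q+o(1))^{\ell^2}\leq n^{-(1+\eps/3)^2+o(1)}=o(1/n).
\]
Hence $Y_1$ sends an arc to every other $Y_i$ with probability at least $1-\eps/3-o(1)$. By symmetry, there is an outcome in which at least $(1-\eps/3-o(1))m$ of the sets send an arc to all the others. These sets form the required family.
\end{proof}

To make the sets strong we reserve some vertices in advance, again following \cite{T01}. The reserved vertices serve as the \emph{projector} and \emph{connector} of Thomason and Wales \cite{TW} (see also Wales \cite{W}). We first attach a given set to logarithmically many reserved vertices, and then link these up. Here the attachment has to be made in both directions.

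\begin{lemma}\label{L:reserve}
For all $\gamma,\eta\in(0,1)$ there are $\delta,k,n_0>0$ such that every $\gamma$-cut-dense digraph $F$ on $n\geq n_0$ vertices has a set $R$ of at most $\eta n$ vertices with the following property. For every $W\subseteq R$ with $|W|\leq\delta n$ and every non-empty $Y\subseteq V(F)\setminus R$, there is a set $Z\subseteq R\setminus W$ such that $|Z|\leq k\ln(2|Y|)$ and $Y\cup Z$ is strong.
\end{lemma}

\begin{proof}
Put $\theta=\gamma^2/4$ and $h=\lceil1/\theta\rceil$. All paths are directed. We claim that for distinct vertices $x,y$, and any set $W_0$ of at most $\theta n$ other vertices, $F-W_0$ has a path from $x$ to $y$ of length at most $h$.

Let $S_i$ be the set of vertices that can be reached from $x$ in $F-W_0$ using at most $i$ arcs. If at least $\gamma n/2$ vertices of $F$ lie outside $S_i$, then at least $\gamma|S_i|\cdot\gamma n/2$ arcs leave $S_i$. These have at least $2\theta n$ distinct heads, so $|S_{i+1}|\geq|S_i|+\theta n$. Hence for some $i<1/\theta$ fewer than $\gamma n/2$ vertices lie outside $S_i$. As $y$ has at least $\gamma(n-1)\geq\gamma n/2$ in-neighbours, we have $y\in S_{i+1}$. This proves the claim.

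Whenever $xy$ is not an arc, repeated use of the claim gives at least $\theta n/h$ internally disjoint paths from $x$ to $y$ of length at most $h$. Form $R$ by including each vertex independently with probability $\eta/2$, and put $\delta=(\eta/2)^h\theta/(4h)$. The expected number of these paths with interior in $R$ is at least $4\delta n$. So is the expected number of in-neighbours, or of out-neighbours, that any vertex has in $R$. By Chernoff's inequality and a union bound, for large $n$ we may fix $R$ with $|R|\leq\eta n$ such that all these numbers are at least $2\delta n$.

Now let $W$ and $Y$ be given. Every vertex has at least $\delta n$ out-neighbours in $R\setminus W$. So for each $Y'\subseteq Y$, some vertex of $R\setminus W$ receives arcs from at least $\delta|Y'|$ vertices of $Y'$. Choosing greedily, we find at most $1+\delta^{-1}\ln|Y|\leq\delta^{-1}\ln(2|Y|)$ vertices of $R\setminus W$ that include an out-neighbour of every vertex of $Y$. Do the same for in-neighbours, and let $P$ be the union of the two sets obtained.

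Arrange $P$ in a cyclic order, and join each vertex to the next by a path of length at most $h$ inside $R\setminus W$. Such a path exists by the choice of $R$, and the paths need not be disjoint. Let $Z$ consist of $P$ and the vertices of these paths. Then $Z$ is strong, and each vertex of $Y$ has both an in-neighbour and an out-neighbour in $Z$. So $Y\cup Z$ is strong, and we may take $k=2h/\delta$.
\end{proof}

We now combine the last two lemmas. It will be useful to allow some arcs that may be used inside the strong sets but not between them.

\begin{theorem}\label{T:cutdense}
For all $0<\eps<\frac12$ and $0<\gamma<1$ there is an $n_0$ such that the following holds. Let $F$ be a $\gamma$-cut-dense digraph on $n\geq n_0$ vertices, and let $F_0$ be a spanning subdigraph with at least $pn^2$ arcs, where $\eps\leq p\leq1-\eps$. Then there is a family of at least
\[
(1-\eps)\frac{pn}{g(p)\sqrt{\ln n}}
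\]
sets that are strong in $F$ and compatible in $F_0$.
\end{theorem}

\begin{proof}
Recall that $p/g(p)=\sqrt{-\ln(1-p)}$. Choose $0<\eta<\eps/3$ so small that
\[
(1-\eta)^2\sqrt{-\ln(1-p+2\eta)}\geq(1-\eps)\sqrt{-\ln(1-p)}
\]
for all $p\in[\eps,1-\eps]$, and take $R$ from Lemma~\ref{L:reserve}. The digraph $F_0-R$ has between $(1-\eta)n$ and $n$ vertices, and at least $(p-2\eta)n^2$ arcs. Apply Lemma~\ref{L:compat} to it, with $\eta$ and $p-2\eta$ in place of $\eps$ and $p$. This gives a compatible family of the required size. Discarding surplus sets, we may assume that it has $O(n/\sqrt{\ln n})$ members, each of size $O(\sqrt{\ln n})$.

Extend the members to strong sets of $F$ one at a time using Lemma~\ref{L:reserve}, where $W$ is the set of vertices of $R$ already used. Each extension uses $O(\ln\ln n)$ vertices, so $|W|=o(n)$ throughout and the process can be completed. The extended sets are disjoint, and they are still compatible in $F_0$.
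\end{proof}

The following consequence matches the output of Lemma~\ref{L:piece}.

\begin{lemma}\label{L:degree}
Let $0<\eps<\frac1{10}$, $0<\gamma<1$ and $C\geq1$, and let $d$ be sufficiently large in terms of these. Let $F$ be a $\gamma$-cut-dense digraph on at most $Cd$ vertices, and let $F_0$ be a spanning subdigraph. Suppose that at least one vertex, and all but at most $\eps d$ vertices, have out-degree at least $(1-2\eps)d$ in $F_0$. Then there is a family of at least $(1-6\eps)d/(c(F_0)\sqrt{\ln d})$ sets that are strong in $F$ and compatible in $F_0$.
\end{lemma}

\begin{proof}
Let $n=|V(F)|$. Then $n>(1-2\eps)d>d/2$, so the number of arcs of $F_0$ is at least
\[
(n-\eps d)(1-2\eps)d\geq(1-2\eps)^2dn\geq pn^2,\qquad\text{where }p=(1-4\eps)d/n.
\]
We have $1/(2C)\leq p\leq1-2\eps$. If $F_0$ is oriented then also $p\leq\frac12$. So $g(p)\leq c(F_0)$ in either case. Theorem~\ref{T:cutdense}, with $\min\{\eps,1/(2C)\}$ in place of $\eps$, gives at least
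\[
\frac{(1-\eps)(1-4\eps)d}{c(F_0)\sqrt{\ln(Cd)}}
\]
sets, which is enough when $d$ is large.
\end{proof}

\section{Proof of Theorem~\ref{T:lb}}

We run the calculation of \cite{BCE} at an arbitrary density, as we shall need it again in Section~\ref{S:other}.

\begin{lemma}\label{L:random}
Let $\frac12\leq p<1$ and $0<\eps<\frac13$. For all sufficiently large $r$ there is a semicomplete digraph with minimum out-degree at least $(1-3\eps)g(p)r\sqrt{\ln r}$ and no strong $K_r$ minor. If $p=\frac12$, it can be taken to be a tournament.
\end{lemma}

\begin{proof}
Put $q=1-p$, $\ell=\sqrt{\log_{1/q}r}$ and $n=\lfloor(1-\eps)r\ell\rfloor$. Take $n$ vertices and treat the pairs $\{x,y\}$ independently. Include only $xy$ with probability $q$, only $yx$ with probability $q$, and both arcs otherwise. The result is semicomplete, and is a tournament if $p=\frac12$. Each arc is present with probability $p$. By Chernoff's inequality, with probability $1-o(1)$ the minimum out-degree is at least $(1-\eps)pn\geq(1-3\eps)g(p)r\sqrt{\ln r}$.

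Fix disjoint non-empty sets $Y_1,\dotsc,Y_r$, and call $Y_i$ \emph{small} if $|Y_i|\leq(1-\eps/2)\ell$. Since $n\leq(1-\eps/2)^2r\ell$, at least $\eps r/2$ of the sets are small. If $Y_i$ and $Y_j$ are small, then the probability that there is no arc from $Y_i$ to $Y_j$ is
\[
q^{|Y_i||Y_j|}\geq r^{-(1-\eps/2)^2}\geq r^{-1+\eps/2}.
\]
For $i<j$ these events are independent. So the family is compatible with probability at most $\exp(-\Omega(r^{1+\eps/2}))$. There are at most $(r+1)^n=\exp(O(r(\ln r)^{3/2}))$ families to consider. Thus with probability $1-o(1)$ there is no compatible family of $r$ sets, and in particular no strong $K_r$ minor.
\end{proof}

Taking $p=\frac12$ proves Theorem~\ref{T:lb}.

\section{Proof of Theorem~\ref{T:ub}}

We first find the small set promised in the introduction.

\begin{lemma}\label{L:absorb}
Let $a\geq0$ and $d,M\geq1$ be integers. Let $D$ be a digraph with $\alpha(D)\leq a$, in which every non-empty induced subdigraph has minimum out-degree at most $d$. Then there is a set $L$ of at most $4a^2Md$ vertices such that every vertex outside $L$ has at least $Md$ out-neighbours in $L$.
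\end{lemma}

\begin{proof}
We use induction on $a$. If $a=0$ there are no vertices, so let $a\geq1$. We may assume that $D$ has more than $2aMd$ vertices, as otherwise we take $L=V(D)$.

Repeatedly remove a vertex whose out-degree in the current digraph is at most $d$, and let $L_0$ consist of the first $2aMd$ vertices removed. At most $d|L_0|$ arcs leave $L_0$. So the set $H$ of vertices outside $L_0$ with at least $Md$ in-neighbours in $L_0$ has size at most $2ad$.

Let $V'$ be the set of vertices outside $L_0\cup H$ with fewer than $Md$ out-neighbours in $L_0$. Each vertex of $V'$ is joined, in either direction, to fewer than $2Md=|L_0|/a$ vertices of $L_0$. Any independent set of $a$ vertices in $V'$ could therefore be extended by a vertex of $L_0$, and so $\alpha(D[V'])\leq a-1$. Let $L'$ be the set given by induction for $D[V']$, and put $L=L_0\cup H\cup L'$.

A vertex outside $L$ has at least $Md$ out-neighbours in $L'$ if it lies in $V'$, and in $L_0$ if it does not. Finally,
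\[
|L|\leq2aMd+2ad+4(a-1)^2Md\leq4a^2Md.\qedhere
\]
\end{proof}

We prove the upper bound in the following form, which also allows cycles of length two.

\begin{theorem}\label{T:main}
Let $a\geq1$ be an integer, let $0<\eps<\frac1{10}$, and let $d$ be a sufficiently large integer. Every digraph $D$ with $\alpha(D)\leq a$ and $\delta^+(D)\geq d$ has a strong $K_m$ minor with
\[
m\geq(1-6\eps)\frac{d}{c(D)\sqrt{\ln d}}.
\]
\end{theorem}

\begin{proof}
Replace $D$ by a non-empty induced subdigraph whose minimum out-degree is as large as possible, and replace $d$ by this out-degree. This does not increase $\alpha(D)$ or $c(D)$, and $d/\sqrt{\ln d}$ is increasing for $d\geq2$. So we may assume that $\delta^+(D)=d$ and that Lemma~\ref{L:absorb} applies. Take $L$ from that lemma with $M=16a$.

The arcs from $L$ to $V(D)\setminus L$ form a bipartite graph. By K\H{o}nig's theorem, this graph has a matching, and a vertex cover consisting of exactly one end of each edge of the matching. Write the cover as $B\cup A$, where $B\subseteq L$ and $A\cap L=\emptyset$. Put $U=L\cup A$, so that $|U|\leq2|L|\leq Cd$ with $C=8a^2M$. For $u\in B$, let $u'$ be the out-neighbour matched to $u$. The vertices $u'$ are distinct, and they lie outside $U$.

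Define a digraph $F$ on $U$ as follows. Take all arcs of $D[U]$. In addition, for each $u\in B$ and each $v\in L\setminus\{u\}$ such that $u'v$ is an arc of $D$, include the arc $uv$. There are three kinds of vertex in $F$.
\begin{itemize}
\item A vertex of $L\setminus B$ has all its out-neighbours from $D$ in $U$, because $B\cup A$ is a cover.
\item A vertex of $A$ has at least $Md$ out-neighbours in $L$.
\item A vertex $u\in B$ has out-degree at least $Md-1$ in $F$, because $u'\notin L$.
\end{itemize}
In particular $\delta^+(F)\geq d$.

Suppose that $Y$ is strong in $F$. Add to $Y$ the vertex $u'$ for each $u\in Y\cap B$ such that $u'$ has an out-neighbour in $Y$. The enlarged set is strong in $D$. Indeed, any arc $uv$ of $F[Y]$ that is not in $D$ can be replaced by the path $uu'v$, and each added vertex has an in-neighbour and an out-neighbour in $Y$. Disjoint sets remain disjoint when enlarged in this way. It is therefore enough to find a sufficiently large family of sets that are strong in $F$ and compatible in $D[U]$.

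Apply Lemma~\ref{L:piece} to $F$ to obtain $X_0\subseteq X$. Put $n=|X|$ and $F_0=D[X]$. Then $F[X]$ is $(\eps/C)^2$-cut-dense, and $F_0$ is a spanning subdigraph of it.

Suppose first that $X_0$ is disjoint from $B$. Then the vertices of $X_0$ have the same out-neighbours in $F_0$ as in $F[X]$, and so have out-degree at least $(1-2\eps)d$ in $F_0$. Since $c(F_0)\leq c(D)$, Lemma~\ref{L:degree} gives the family we need.

Suppose instead that $X_0$ contains a vertex of $B$. Counting its out-neighbours in $F[X]$ gives $n\geq Md-1-2\eps d\geq8ad$. As $\alpha(F_0)\leq a$, Tur\'an's theorem shows that $F_0$ has at least $\frac n2(\frac na-1)\geq\frac{n^2}{4a}$ arcs. Apply Theorem~\ref{T:cutdense} with both $p$ and $\eps$ equal to $1/(4a)$. Since $p/g(p)\geq\sqrt p$, the number of sets obtained is at least
\[
\frac34\cdot\frac{n}{2\sqrt a\sqrt{\ln n}}\geq\frac{3d}{\sqrt{\ln(Cd)}}\geq\frac{2d}{\sqrt{\ln d}}.
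\]
This is more than we need, because $c(D)>\frac12$.
\end{proof}

To deduce Theorem~\ref{T:ub}, note that for fixed $c,\xi>0$ and $d\geq(1+\xi)cr\sqrt{\ln r}$ we have
\begin{equation}\label{E:invert}
\frac{d}{c\sqrt{\ln d}}\geq(1+\xi-o(1))r
\end{equation}
as $r\to\infty$. Take $c=g(\frac12)$, and apply Theorem~\ref{T:main} with $\eps$ small in terms of $\xi$.

\section{Results for other digraphs}\label{S:other}

\begin{proof}[Proof of Theorem~\ref{T:genub}]
Put $d=\delta^+(D)$. By \eqref{E:invert}, it suffices to show that for each fixed $0<\eta<\frac1{10}$ and all large $d$, there is a strong $K_m$ minor in $D$ with
\[
m\geq(1-6\eta)\frac{d}{c(D)\sqrt{\ln d}}.
\]
If $\alpha(D)\leq a$, this is Theorem~\ref{T:main}. If $|V(D)|\leq ad$, apply Lemma~\ref{L:piece} to $D$ with $C=a$ and with $\eta$ in place of $\eps$. The resulting digraph $D[X]$ satisfies the hypotheses of Lemma~\ref{L:degree}, with $F=F_0=D[X]$, and that lemma gives the minor.
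\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:genlb}]
Since $\frac12<\lambda<1$, we may apply Lemma~\ref{L:random} with $p=\lambda$, for which $g(p)=\beta$.
\end{proof}

\end{document}
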